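\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[One-Forms and Surface Classification]{Zeros of One-Forms and Classification of Irregular Surfaces in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Wang proved that a minimal surface of general type in characteristic $p\ge 11$, with Euler characteristic $1$ and a separable, generically finite Albanese morphism to a fourfold, is a product of two curves of genus $2$, provided that it lifts to $W_2(k)$ and its Picard variety has no supersingular factors. We give a short proof by counting zeros of one-forms. It works for $p\ge 5$ and needs neither of the last two assumptions. We also shorten the proof of Wang's generic vanishing theorem.
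\end{abstract}
\maketitle

\section{Introduction}
Among complex surfaces of general type, those with $\chi(\mathcal O_X)=1$ have the smallest possible Euler characteristic. They satisfy $p_g=q\le 4$, and Beauville showed that the minimal ones with $p_g=q=4$ are the products of two curves of genus $2$ (cf. \cite{Debarre82}, \cite{Beauville82}). His proof rests on the Castelnuovo--de Franchis theorem, which produces an irrational pencil from two one-forms with zero wedge product, and on Arakelov's inequality for that pencil. The case $p_g=q=3$ was completed by Hacon and Pardini \cite{HP02}, using generic vanishing, and by Pirola \cite{Pirola02}.

In characteristic $p$ the proof of the Castelnuovo--de Franchis theorem breaks down, because a function with zero differential need not be constant. Wang \cite{Wang} found another way to the pencils. He proved a generic vanishing theorem for surfaces that lift to $W_2(k)$ and deduced from it his main result, an analogue of Beauville's classification. Here we give simpler proofs of both theorems. The first is the following; the vector bundle $\widehat L$ is recalled in Section \ref{s:ab}.

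\begin{thmx}[Theorem \ref{GV}; {\cite[Theorem 3.1]{Wang}}]\label{A}
Let $k$ be an algebraically closed field of characteristic $p>0$, and $X$ a smooth projective surface over $k$ that lifts to $W_2(k)$. Let $a:X\to A$ be a generically finite morphism to an abelian variety, and $P\in{\rm Pic}^0(X)$. Then $H^i(X,\Omega_X^j\otimes P\otimes a^*\widehat L^{\vee})=0$ whenever $i+j\ge 3$ and $L$ is ample on $\hat A$. Moreover $H^i(A,a_*(\omega_X\otimes P)\otimes Q)=0$ for $i>0$ and general $Q\in{\rm Pic}^0(A)$.
\end{thmx}

Like Wang, we use the descending induction of \cite[Lemme 2.9]{DI87} (for vector bundles see also \cite{Arapura04}), and we pass to the last assertion by Hacon's method \cite{Hacon04}. What is simpler is the start of the induction, which we reduce to a statement about one nef and big line bundle on a cover of $X$.

Our main concern is the classification theorem.

\begin{thmx}[Theorem \ref{main}]\label{B}
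Let $k$ be an algebraically closed field of characteristic $p\ge 5$, and $X$ a smooth minimal projective surface of general type over $k$ with $\chi(\mathcal O_X)=1$. Suppose that the Albanese morphism $a:X\to A$ is generically finite and separable onto its image, and that $\dim A=4$. Then $X$ is a product of two smooth curves of genus $2$.
\end{thmx}

This contains \cite[Theorem 5.2]{Wang}, where it is also assumed that $p\ge 11$, that $X$ lifts to $W_2(k)$ and that its Picard variety has no supersingular factors. Wang's proof, the only earlier one we know of, combines Theorem \ref{A} with the Pink--Roessler theorem on cohomology support loci, a case-by-case study of Fourier--Mukai transforms, Langer's Bogomolov--Miyaoka--Yau inequality, Tate's theorem on genus change and Arakelov's inequality. Our proof uses none of these. Besides the basic theory of surfaces, it needs only Fujita's vanishing theorem and Igusa's theorem that $a^*$ is injective on one-forms.

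We return to the wedge products of Castelnuovo, de Franchis and Beauville. Some one-form vanishes at two points, and this leads to $c_2(X)\ge 2$, that is, $K_X^2\le 10$. The bound forces two independent one-forms to have zero wedge product. It also leaves no room in a canonical divisor for the poles of a nonconstant $p$-th power, which removes the obstacle mentioned above. The two forms then split $K_X$ into two moving parts, and intersection numbers show that these define the two projections of a product. Several of the individual steps are classical. We credit them where they occur and include their proofs.

\section{Conventions and preliminaries}
Throughout, $k$ is algebraically closed of characteristic $p>0$. Surfaces denoted by $X$ or $Y$ are smooth and projective, and $K=K_X$. We write $\sim$ and $\equiv$ for linear and numerical equivalence, and ${\rm Fr}$ for the absolute Frobenius.

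\subsection{Abelian varieties}\label{s:ab}
Let $A$ be an abelian variety, $\mathcal P$ the Poincar\'e bundle on $A\times\hat A$, and $L$ an ample line bundle on $\hat A$. The sheaf $\widehat L={\rm pr}_{A,*}(\mathcal P\otimes{\rm pr}_{\hat A}^*L)$ is locally free and commutes with base change, and the higher direct images vanish. If $\phi_L:\hat A\to A$ is the isogeny defined by $L$, then by \cite[Proposition 3.11]{Mukai81}
\begin{equation}\label{mukai}
\phi_L^*\widehat L^{\vee}\cong L^{\oplus h^0(L)}.
\end{equation}
Global one-forms on $A$ are translation invariant and closed.

\begin{theorem}[\cite{Igusa55}]\label{igusa}
If $a:X\to A$ is the Albanese morphism of $X$, then $a^*:H^0(A,\Omega_A^1)\to H^0(X,\Omega_X^1)$ is injective.
\end{theorem}

\subsection{Liftings to $W_2(k)$}
The next result is used only in Section \ref{s:gv}.

\begin{theorem}[{\cite[Th\'eor\`eme 2.1]{DI87}}]\label{DI}
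If $X$ lifts to $W_2(k)$, then $\tau_{\le 1}{\rm Fr}_*\Omega_X^{\bullet}\cong\mathcal O_X\oplus\Omega_X^1[-1]$ in the derived category of $\mathcal O_X$-modules.
\end{theorem}

\subsection{Some facts about divisors on surfaces}
The following two lemmas are well known. They go back to Szpiro \cite{Szpiro79} and Bombieri \cite{Bombieri73} respectively.

\begin{lemma}\label{asymp}
If $N$ is a nef and big divisor on a surface $Y$, then $H^1(Y,-nN)=0$ for $n\gg 0$.
\end{lemma}
\begin{proof}
By Fujita's theorem \cite{Fujita83} there is an ample $H$ such that $H^1(K_Y+H+N')=0$ for every nef $N'$. Write $mN\sim H+\Delta$ with $\Delta\ge 0$. Then $H^1(K_Y+nN-\Delta)=0$ for $n\ge m$.

For $n\gg 0$, each of the finitely many divisors $0<\Delta'\le\Delta$ has a component $C$ with $(nN-\Delta')\cdot C>0$. Indeed, either $N\cdot\Delta'>0$, or $\Delta'^2<0$ by the Hodge index theorem. By duality on $C$ we get $H^1(C,\omega_C(nN-\Delta'))=0$, so $H^1(K_Y+nN-\Delta')$ surjects onto $H^1(K_Y+nN-\Delta'+C)$. Removing the components of $\Delta$ one at a time gives $H^1(K_Y+nN)=0$. Now apply Serre duality.
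\end{proof}

\begin{lemma}\label{conn}
Let $X$ be minimal of general type, and let $K\sim D+D'$ with $D$ and $D'$ effective and nonzero. Then $D\cdot D'$ is even, positive, and at least $(K\cdot D)(K\cdot D')/K^2$.
\end{lemma}
\begin{proof}
The number $D\cdot D'=K\cdot D-D^2$ is even by adjunction. The index theorem gives $D^2\le (K\cdot D)^2/K^2$, which is the stated bound. If that bound is zero, say $K\cdot D=0$, then $D\cdot D'=-D^2>0$ by the index theorem.
\end{proof}

On such a surface an integral curve $C$ with $K\cdot C=0$ has $C^2<0$, so it is rational by adjunction. Hence it is contracted by every morphism to a curve of positive genus.

\subsection{Pencils}\label{s:pencil}
Let $\Lambda$ be a linear system of dimension $r\ge 1$ on $X$, with moving part $M$. It is \emph{composed with a pencil} if the image of the associated rational map is a curve, which is automatic for $r=1$. In that case, resolving the map and taking the Stein factorization gives a fibration $f:\tilde X\to B$ over a smooth curve. Its general fiber is integral \cite[Corollary 7.3]{Badescu01}, and we denote the image of this fiber in $X$ by $F$. Then $F$ is nef and
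$$M\equiv dF,$$
where $d$ is the degree of a line bundle on $B$ with at least $r+1$ independent sections. If $B\cong\mathbb P^1$, then $d\ge r$ and $M\sim dF$. If $g(B)>0$, then $d\ge r+1$, the map $f$ is a morphism on $X$, and $F^2=0$.

\begin{lemma}\label{pencil}
Let $X$ be minimal of general type with Albanese variety $A$ of dimension $4$, and let $\Lambda$ be composed with a pencil. Suppose that $K\sim M+E$ with $E\ge 0$, and that $E\ne 0$ if $r=1$.
\begin{enumerate}
\item[(a)] If $g(B)>0$, then $K\cdot F$ is even and positive, and $2(r+1)\le K\cdot M<K^2$.
\item[(b)] If $g(B)=0$, then $K\cdot F+F^2\ge 6$, with equality only if $F$ is smooth. Moreover $K\cdot F-F^2\ge 2$, and so $K\cdot M\ge 4r$.
\end{enumerate}
In both cases $K\cdot M\ge 4$.
\end{lemma}
\begin{proof}
(a) Since $F^2=0$, the number $K\cdot F$ is even and positive, so $K\cdot M\ge 2d\ge 2(r+1)$. If $K\cdot E=0$, then $f$ contracts $E$ and $K\cdot F=(M+E)\cdot F=0$, which is absurd. Thus $K\cdot M<K^2$.

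(b) Let $S\subseteq A$ be the image of the Jacobian of the normalization of $F$. The morphism $\tilde X\to A/S$ contracts one fiber of $f$. The pullback of an ample divisor then has degree $0$ on every fiber, so all fibers are contracted. The morphism therefore factors through $\mathbb P^1$ and is constant. Hence $S=A$, and $F$ has geometric genus at least $4$. The first assertion follows by adjunction. The second is Lemma \ref{conn} applied to $K\sim F+((d-1)F+E)$. Adding the two inequalities gives $K\cdot F\ge 4$.
\end{proof}

\section{Generic vanishing for liftable surfaces}\label{s:gv}
\begin{theorem}\label{GV}
Let $X$ be a surface that lifts to $W_2(k)$, let $a:X\to A$ be a generically finite morphism to an abelian variety, and let $P\in{\rm Pic}^0(X)$. Then $H^i(X,\Omega_X^j\otimes P\otimes a^*\widehat L^{\vee})=0$ whenever $i+j\ge 3$ and $L$ is ample on $\hat A$. Moreover $H^i(A,a_*(\omega_X\otimes P)\otimes Q)=0$ for $i>0$ and general $Q\in{\rm Pic}^0(A)$.
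\end{theorem}

We deduce this from a statement in which abelian varieties do not appear. For line bundles it is \cite[Corollaire 2.8]{DI87}.

\begin{proposition}\label{van}
Let $X$ be a surface that lifts to $W_2(k)$ and $\mathcal E$ a vector bundle on $X$. Suppose that $\pi^*\mathcal E\cong\mathcal O_Y(N)^{\oplus s}$ for a surjective morphism of surfaces $\pi:Y\to X$ and a nef and big divisor $N$. Then $H^i(X,\Omega_X^j\otimes\mathcal E)=0$ for $i+j\ge 3$.
\end{proposition}
\begin{proof}
Put $\mathcal G_e={\rm Fr}^{e,*}\mathcal E^{\vee}$, so that $\pi^*\mathcal G_e\cong\mathcal O_Y(-p^eN)^{\oplus s}$. By Serre duality we must prove the case $e=0$ of
\begin{equation}\label{Ve}
H^i(X,\Omega_X^j\otimes\mathcal G_e)=0\quad\text{for } i+j\le 1.
\end{equation}

If $\mathcal T$ is a torsion-free coherent sheaf, then $H^0(\mathcal T\otimes\mathcal G_e)=0$ for $e\gg 0$. Indeed, $\mathcal T$ embeds in a sum of copies of some $\mathcal O_X(H)$, and $\pi^*H-p^eN$ has no sections once its intersection with $N$ is negative. This applies to $\mathcal O_X$, to $\Omega_X^1$, and to $\pi_*\mathcal O_Y/\mathcal O_X$, which is torsion-free because $X$ is normal. The last case, the Leray spectral sequence and Lemma \ref{asymp} give
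$$H^1(X,\mathcal G_e)\hookrightarrow H^1(X,\pi_*\mathcal O_Y\otimes\mathcal G_e)\hookrightarrow H^1(Y,\pi^*\mathcal G_e)=0$$
for $e\gg 0$. So \eqref{Ve} holds for $e\gg 0$.

The complex ${\rm Fr}_*\Omega_X^{\bullet}\otimes\mathcal G_e$ has terms ${\rm Fr}_*(\Omega_X^j\otimes\mathcal G_{e+1})$. If \eqref{Ve} holds for $e+1$, its hypercohomology therefore vanishes in degrees at most $1$. By Theorem \ref{DI} this is \eqref{Ve} for $e$, and we conclude by descending induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GV}]
Take a component of $(X\times_{A,\phi_L}\hat A)_{\rm red}$ that dominates $X$, and let $Y$ be a resolution of it, with projections $\pi:Y\to X$ and $b:Y\to\hat A$. By \eqref{mukai}, $\pi^*(P\otimes a^*\widehat L^{\vee})$ is a sum of copies of $\pi^*P\otimes b^*L$. This line bundle is nef and big because $b$ is generically finite. Proposition \ref{van} gives the first assertion.

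Let $\mathcal R^i$ be the $i$-th direct image on $\hat A$ of the line bundle ${\rm pr}_X^*P^{\vee}\otimes(a\times{\rm id})^*\mathcal P$ on $X\times\hat A$. Choose ample line bundles $L$ on $\hat A$ and $H$ on $A$ such that all the sheaves $\mathcal R^i\otimes L$ and $R^ia_*(\omega_X\otimes P)\otimes H$ are globally generated and have no higher cohomology. The Leray spectral sequences give
\begin{align*}
H^0(\hat A,\mathcal R^i\otimes L)&=H^i(X,P^{\vee}\otimes a^*\widehat L),\\
H^0(A,R^ia_*(\omega_X\otimes P)\otimes H)&=H^i(X,\omega_X\otimes P\otimes a^*H).
\end{align*}
The first group vanishes for $i\le 1$ by the first assertion and duality, so $\mathcal R^0=\mathcal R^1=0$. By generic base change and duality, $H^i(X,\omega_X\otimes P\otimes a^*Q)=0$ for $i>0$ and general $Q$. The second group vanishes for $i>0$ by Proposition \ref{van}, so $R^ia_*(\omega_X\otimes P)=0$ for $i>0$. Thus $H^i(A,a_*(\omega_X\otimes P)\otimes Q)=H^i(X,\omega_X\otimes P\otimes a^*Q)$, and the theorem follows.
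\end{proof}

\section{Classification of surfaces with Euler characteristic 1}
This section is independent of Section \ref{s:gv}. We assume throughout that
\begin{quotation}
(*) $p\ge 5$, $X$ is a minimal surface of general type with $\chi(\mathcal O_X)=1$, its Albanese morphism $a:X\to A$ is generically finite and separable onto its image, and $\dim A=4$.
\end{quotation}

\begin{theorem}\label{main}
A surface satisfying {\rm (*)} is a product of two smooth curves of genus $2$.
\end{theorem}

Let $V=a^*H^0(A,\Omega_A^1)$. It is a space of closed one-forms, of dimension $4$ by Theorem \ref{igusa}. By separability it generates $\Omega_X^1$ at the generic point. For $0\ne\omega\in V$, let $D\ge 0$ be the divisorial part of the zero scheme of $\omega$. There is an exact sequence
\begin{equation}\label{koszul}
0\to\mathcal O_X(D)\xrightarrow{\ \omega\ }\Omega_X^1\xrightarrow{\ \wedge\omega\ }\mathcal I_Z(K-D)\to 0,
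\end{equation}
where $Z$ is the finite zero scheme of $\omega$ as a section of $\Omega_X^1(-D)$. Some element of $V$ has nonzero image in $H^0(\mathcal I_Z(K-D))$. In particular $K-D$ is linearly equivalent to an effective divisor. Noether's formula and \eqref{koszul} give
\begin{equation}\label{noether}
12-K^2=c_2(X)=D\cdot(K-D)+{\rm length}(Z).
\end{equation}

We first bound $K^2$ and $p_g$.

\begin{proposition}\label{K2}
For every nonzero $\omega\in V$ we have $D\not\sim K$. Moreover $K^2\le 10$.
\end{proposition}
\begin{proof}
Suppose that $D\sim K$. Then $\mathcal I_Z$ has a nonzero section, so $Z=\emptyset$, and $K^2=12$ by \eqref{noether}. We exclude this by the argument of Bott's vanishing theorem \cite{Bott70}. The subbundle $\mathcal O_X(D)\subset\Omega_X^1$ has nowhere vanishing local generators $\theta_i$, with $\theta_i=g_{ij}\theta_j$, and we can write $d\theta_i=\beta_i\wedge\theta_i$ with $\beta_i$ regular. Differentiating $\theta_i=g_{ij}\theta_j$ gives
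$$(d\log g_{ij}+\beta_j-\beta_i)\wedge\theta_i=0.$$
So the class of $D$ in $H^1(X,\Omega_X^1)$ is represented by a cocycle with values in a line subbundle, and its square in $H^2(X,\Omega_X^2)\cong k$ is zero. This square is the image in $k$ of the integer $D^2=12$ (cf. \cite[Exercise V.1.8]{Hartshorne77}), which contradicts $p\ge 5$.

Now fix $x\in X$. Since $\dim V=4$, there are linearly independent $\omega_1,\omega_2\in V$ that vanish at $x$. The section $\omega_1\wedge\omega_2$ of the canonical line bundle vanishes at $x$, hence at some point $y\ne x$. So a nonzero linear combination $\omega$ of $\omega_1$ and $\omega_2$ vanishes at both $x$ and $y$. For this form, either $D=0$ and ${\rm length}(Z)\ge 2$, or $D\ne 0$ and $D\cdot(K-D)\ge 2$ by Lemma \ref{conn}. In both cases \eqref{noether} gives $K^2\le 10$.
\end{proof}

The next proof uses Castelnuovo's count of quadrics, as do \cite{Debarre82} and \cite[Proposition 5.1]{Wang}. The vanishing of $H^1(X,-K)$ is a special case of a theorem of Ekedahl \cite{Ekedahl88}, but here Tango's argument (cf. \cite{Mukai13}) suffices.

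\begin{proposition}\label{pg}
We have $p_g(X)\le 4$.
\end{proposition}
\begin{proof}
Wedging with two generically independent forms embeds $\Omega_X^1$ in $\mathcal O_X(K)^{\oplus 2}$, so $H^0(\Omega_X^1(-nK))=0$ for $n\ge 2$. Twisting the exact sequence
$$0\to\mathcal O_X\to{\rm Fr}_*\mathcal O_X\xrightarrow{d}{\rm Fr}_*\Omega_X^1$$
by $-mK$, we see that $H^1(-mK)\to H^1(-pmK)$ is injective for all $m\ge 1$. Hence $H^1(-K)=0$ by Lemma \ref{asymp}. Serre duality and Riemann--Roch now give
$$h^0(2K)=K^2+1\le 11.$$

Suppose that $r=p_g-1\ge 4$. If $|K|$ were composed with a pencil, Lemma \ref{pencil} would give $K^2>10$. So the canonical image $\Sigma\subset\mathbb P^r$ has dimension $2$. By Bertini's theorem a general hyperplane section $C$ of $\Sigma$ is an integral curve, and it spans the hyperplane because $H^1(\mathcal I_{\Sigma})=0$. Linear forms thus have $r$ distinct orders of vanishing at a smooth point of $C$, so quadrics have at least $2r-1$. The quadrics containing the hyperplane give $r+1$ independent sections on $\Sigma$ that vanish on $C$. Therefore $h^0(2K)\ge 3r\ge 12$, a contradiction.
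\end{proof}

By Proposition \ref{pg} the kernel of $\bigwedge^2V\to H^0(X,K)$ has dimension at least $2$. Its projectivization therefore meets the Pl\"ucker quadric of decomposable vectors in $\mathbb P^5$. So we can fix a nonzero $\omega\in V$ such that
$$U=\{\eta\in V\mid\eta\wedge\omega=0\}$$
has dimension at least $2$. As $U\ne V$, its dimension is $2$ or $3$. From now on $D$ refers to this $\omega$.

By \eqref{koszul}, each element of $U$ has the form $t\omega$ with $t\in H^0(\mathcal O_X(D))\subset k(X)$. Since $\omega$ and $t\omega$ are closed,
\begin{equation}\label{closed}
dt\wedge\omega=0.
\end{equation}
Let $\Lambda\subseteq|D|$ be the linear system defined by $U$, and $M$ its moving part. By Proposition \ref{K2}, $K-M$ is linearly equivalent to a nonzero effective divisor. If $\dim U=2$, then $V/U\subseteq H^0(K-D)$ defines a second linear system $\Lambda'\subseteq|K-D|$ of dimension $1$, whose moving part we call $M'$.

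\begin{lemma}\label{eight}
If $\dim U=2$, then $K^2=8$ and $K\cdot M=K\cdot M'=4$.
\end{lemma}
\begin{proof}
Lemma \ref{pencil} applies to $\Lambda$, and also to $\Lambda'$ since $D\ne 0$. It gives
$$u:=K\cdot D\ge K\cdot M\ge 4,\qquad v:=K\cdot(K-D)\ge K\cdot M'\ge 4.$$
If $K^2=u+v>8$, then $uv/(u+v)>2$, so $D\cdot(K-D)\ge 4$ by Lemma \ref{conn}. But then \eqref{noether} gives $K^2\le 8$. Hence $u=v=4$.
\end{proof}

The following proposition takes the place of the Castelnuovo--de Franchis theorem. We use the notation of Section \ref{s:pencil}.

\begin{proposition}\label{cdf}
The system $\Lambda$ is composed with a pencil, with $g(B)>0$ and $K\cdot F=2$. Moreover $\omega=h\,dt$ for some $t\in k(B)$ and $h\in k(X)$.
\end{proposition}
\begin{proof}
Suppose that $\Lambda$ is not composed with a pencil. Then $U$ has a basis $\omega,t_1\omega,t_2\omega$ with $t_1,t_2$ algebraically independent. By \eqref{closed} we have $dt_1\wedge dt_2=0$, so $k(X)$ is inseparable over $k(t_1,t_2)$. By Lemma \ref{conn}, the degree of this extension is at most $M^2\le K\cdot M-2\le 8<2p$. The extension is therefore purely inseparable of degree $p$. Then $k(X)\subseteq k(t_1^{1/p},t_2^{1/p})$ and $X$ is unirational, which is impossible since $A\ne 0$.

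Next choose $t\omega\in U$ with $t$ nonconstant; then $t\in k(B)$. If $dt=0$, then $t=s^p$ with $s\in k(X)$, and the polar divisor $M_0$ of $s$ satisfies $pM_0\le D$. Lemma \ref{pencil}, applied to the pencil spanned by $1$ and $s$, gives $K^2\ge pK\cdot M_0\ge 4p>10$, a contradiction. So $dt\ne 0$, and $\omega=h\,dt$ by \eqref{closed}.

Suppose that $g(B)=0$. We claim that $K\cdot F\le 5$ and $F^2\le 2$. If $\dim U=2$, then $F^2+2\le K\cdot F\le 4$ by Lemmas \ref{pencil}(b) and \ref{eight}. If $\dim U=3$, then $d\ge 2$, so $2K\cdot F\le K^2\le 10$ and $2F^2\le M\cdot F\le K\cdot F$. This proves the claim. As $K\cdot F+F^2$ is even, Lemma \ref{pencil}(b) shows that it equals $6$. Hence $F$ is smooth and $F^2>0$. But $t$ is constant on the general curve $F$, so $\omega=h\,dt$ restricts to a nonzero section of the conormal bundle $\mathcal O_F(-F)\subset\Omega_X^1|_F$. This bundle has negative degree, a contradiction.

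Thus $g(B)>0$ and $d\ge\dim U$. The number $K\cdot M=d\,(K\cdot F)$ equals $4$ if $\dim U=2$, and is at most $10$ if $\dim U=3$. Since $K\cdot F$ is even and positive, it equals $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f:X\to B$ and $t$ be given by Proposition \ref{cdf}.

\emph{Case 1.} $\dim U=3$. Over the open subset of $B$ where $t$ is regular, $dt$ is a nonzero section of $\mathcal O_X(D)\subset\Omega_X^1$. Let $\Gamma\subset X$ be the closure of a component of its zero divisor that dominates $B$. The form $dt$ is nonzero on $B$ and pulls back to zero on $\Gamma$. So $\Gamma\to B$ is inseparable and $p$ divides $\Gamma\cdot F$ (a standard observation, cf. \cite[Section 4]{Gu}). Hence $p$ divides $D\cdot F$. As $0\le D\cdot F\le K\cdot F=2$, we get $D\cdot F=0$, and so $D^2\le 0$ by the index theorem. Now \eqref{noether} and Lemma \ref{pencil}(a) give
$$12\ge K^2+K\cdot D-D^2\ge K^2+K\cdot M>2K\cdot M\ge 12.$$
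So this case does not occur.

\emph{Case 2.} $\dim U=2$. By Lemma \ref{eight} we have $M\equiv 2F$ and $K\sim M+M'+E$, where $E\ge 0$ and $K\cdot E=0$. The morphism $f$ contracts $E$, so $M'\cdot F=K\cdot F=2$. Since $M'$ is nef,
$$4=K\cdot M'\ge M\cdot M'+M'^2=4+M'^2,$$
and thus $M'^2=0$. Write $M'\equiv d'F'$ as in Section \ref{s:pencil}. Then $K\cdot F'+F'^2\le 4$, so by Lemma \ref{pencil} the system $\Lambda'$ defines a fibration $f':X\to B'$ with $g(B')>0$. From $d'\,(K\cdot F')=4$ we get $d'=K\cdot F'=2$. Consequently
$$F\cdot F'=\tfrac12M'\cdot F=1.$$
The morphism $(f,f'):X\to B\times B'$ therefore has degree $1$. It is an isomorphism because $X$ is minimal and $B\times B'$ is smooth. Finally $B\cong F'$ and $B'\cong F$ have genus $2$, since $K\cdot F=K\cdot F'=2$.
\end{proof}

\end{document}
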